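\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}
\title[The Schur indices of surfaces]{A system of $q$-partial difference equations and the Schur indices of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the solutions of a first-order system of $q$-partial difference equations in triple products of little $q$-Jacobi polynomials. With this expansion we prove the conjecture of C\'ordova and Shao, which computes the Schur index as the trace of a product of quantum dilogarithms, for the quivers of triangulated surfaces. The genus and the numbers of punctures and boundary circles are arbitrary, except that a closed surface must have at least two punctures. We also find a closed formula for the product itself, and we prove the convergence conjectured by C\'ordova, Gaiotto and Shao.
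\end{abstract}
\maketitle

\section{Introduction}

The Fourier series of a smooth function on a three-dimensional torus has three independent indices. Two first-order equations reduce them to one.

\begin{prop}\label{toy}
Let $f(x,y,z)$ be smooth and $2\pi$-periodic in each variable. Then $f_x=f_y=f_z$ if and only if $f=\sum_j w_je^{ijx}e^{ijy}e^{ijz}$. In this case the $w_j$ are the Fourier coefficients of $f(x,0,0)$.
\end{prop}
\begin{proof}
The equations say that the coefficient of $e^{i(jx+ky+lz)}$ vanishes unless $j=k=l$. Putting $y=z=0$ identifies the remaining coefficients.
\end{proof}

When such functions are multiplied and integrated over shared variables, orthogonality ties their indices together, and a multiple integral collapses to a single sum.

Liu \cite{Liu} made a method for $q$-series out of statements of this kind. He showed that the analytic solutions of a system of $q$-partial differential equations are the series in products of homogeneous Hahn polynomials. A solution is determined by its boundary values, so an identity is proved by checking the equations and setting some variables to zero. We carry this method over to a lattice and use it on a conjecture about quantum dilogarithms.

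Throughout, $\N=\{0,1,2,\dots\}$, $0<q<1$ and $v=q^{1/2}$. We use the notation of \cite{GR}, with the abbreviations
\[
(q)_n=(q;q)_n,\qquad {n\brack k}=\frac{(q)_n}{(q)_k(q)_{n-k}}.
\]

\begin{defn}\label{thetadef}
The \emph{triangle function} is defined on $\N^3$ by
\[
\Theta(a,b,c)=v^{ab+bc-ac}\sum_{k=0}^{\min(a,c)}(-1)^kq^{\binom k2-bk}(q)_k{a\brack k}{c\brack k}.
\]
\end{defn}

\begin{prop}\label{pde}
The function $\Theta$ is symmetric in $a,b,c$ and satisfies
\begin{equation}\label{star}
\Theta(a+1,b,c)=v^{c-b}\,\Theta(a,b,c)-v^{a-b}(1-q^b)\,\Theta(a,b-1,c).
\end{equation}
Moreover $\Theta(a,b,0)=v^{ab}$, and $\Theta$ is bounded in each variable when the other two are fixed.
\end{prop}
\begin{proof}
We have the two equations
\begin{align*}
\Theta(a,b+1,c)&=v^{a-c}\Theta(a,b,c)-v^{b-c}(1-q^c)\Theta(a,b,c-1),\\
\Theta(a+1,b,c)&=v^{b-c}\Theta(a,b,c)-v^{a-c}(1-q^c)\Theta(a,b,c-1).
\end{align*}
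The first holds term by term, since $(1-q^c){c-1\brack k}=(1-q^{c-k}){c\brack k}$. The second follows from
\[
{a+1\brack k}={a\brack k}+q^{a+1-k}{a\brack k-1},\qquad (q)_k{c\brack k}=(1-q^c)(q)_{k-1}{c-1\brack k-1}.
\]
A solution of both equations is determined by its values at $a=b=0$. The functions $\Theta(a,b,c)$ and $\Theta(b,a,c)$ are solutions, and both equal $1$ there, so they coincide. Symmetry in $a$ and $c$ is evident. Hence $\Theta$ is symmetric and \eqref{star} holds. The value at $c=0$ is read off from the definition, which also shows that $\Theta$ is a polynomial in $v^b$ for fixed $a,c$.
\end{proof}

\begin{rem}
Put $\phi=v^{-ab-bc-ca}\Theta$. Eliminating $\Theta(a+1,b,c)$ between \eqref{star} and its image under $b\leftrightarrow c$ gives
\[
q^b\phi(a,b,c)+(1-q^b)\phi(a,b-1,c)=q^c\phi(a,b,c)+(1-q^c)\phi(a,b,c-1).
\]
In the variables $y=q^{-b}$, $z=q^{-c}$ this is Liu's equation $\partial_{q,y}\Phi=\partial_{q,z}\Phi$ for $\Phi=\phi/(y,z;q)_\infty$, with the denominator cleared.
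\end{rem}

To state the conjecture, let $\Gamma$ be a lattice with an integral skew form, and let
\[
X_\gamma X_\delta=v^{\langle\gamma,\delta\rangle}X_{\gamma+\delta},\qquad
E(X)=\frac1{(-vX;q)_\infty}=\sum_{k=0}^\infty\frac{(-vX)^k}{(q)_k}.
\]
A quiver is given by a basis $\B$ of $\Gamma$. We write $\B^+$ for the cone spanned by $\B$ over $\N$. Formal series $\sum c_\gamma X_\gamma$ supported in such a cone can be multiplied. The product does not depend on which cone containing both supports is used.

\begin{defn}[{cf.\ \cite{Keller}}]
The \emph{mutation} of $\B$ at $\alpha\in\B$ replaces $\alpha$ by $-\alpha$ and every other $\beta\in\B$ by $\beta+\max(\langle\beta,\alpha\rangle,0)\,\alpha$. Successive mutations at $\alpha_1,\dots,\alpha_L$ form a \emph{maximal green sequence} if all $\alpha_i$ lie in $\B^+$ and the final basis is $-\B$. The \emph{spectrum generator} is then
\[
S=E(X_{\alpha_1})\cdots E(X_{\alpha_L})=\sum_\gamma S_\gamma X_\gamma .
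\]
\end{defn}

Let $\Gamma_f$ be the kernel of the skew form, and let $2r$ be the rank of $\Gamma/\Gamma_f$. Put $\bar S=\sum S_\gamma X_{-\gamma}$, and let $\Tr$ delete every $X_\gamma$ with $\gamma\notin\Gamma_f$. Building on \cite{CNV}, C\'ordova and Shao \cite{CS} conjectured that the Schur index of a four-dimensional $\mathcal N=2$ theory is given by its quiver as
\begin{equation}\label{IR}
\mathcal I=(q)_\infty^{2r}\Tr(S\bar S)=(q)_\infty^{2r}\sum_{\delta\in\Gamma_f}X_\delta\sum_\gamma S_{\gamma+\delta}S_\gamma .
\end{equation}
The order of summation in \eqref{IR} is due to C\'ordova, Gaiotto and Shao \cite{CGS}. They conjectured that each $S_\gamma$ is a power series in $v$, with order growing fast enough for the sum to make sense.

We consider the theories of class $\mathcal S$ and type $A_1$, whose quivers come from surfaces \cite{ACCERV}. Let $C$ be a connected compact oriented surface of genus $g$, with $s$ punctures and $h$ boundary circles, where $s+h\ge1$. The $i$-th circle carries $m_i\ge1$ marked points, and the punctures also count as marked points. Put
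\[
m=m_1+\dots+m_h,\qquad N=2g-2+s+h.
\]
An ideal triangulation $T$ of $C$ has $n=3N+m$ arcs and $t=2N+m$ triangles. A self-folded triangle has an \emph{inner side}, which occurs twice, and a \emph{loop}. As in \cite{FST}, we exclude spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles.

\begin{defn}\label{surf}
Let $\Gamma=\Z^T$, with coordinates $\gamma_e$ and unit vectors $\eps_e$ indexed by the arcs. Put $\gamma_e=0$ if $e$ is a boundary segment, and put $|\gamma|=\sum\gamma_e$. Let $a\wedge b$ denote the form $\gamma_a\delta_b-\gamma_b\delta_a$. The skew form on $\Gamma$ is
\[
\sum_{(a,b,c)}(a\wedge b+b\wedge c+c\wedge a),
\]
summed over the triangles, with sides listed counterclockwise. The basis $\B_T$ consists of the vectors $\beta_e=\eps_e$, except that $\beta_k=\eps_k+\eps_\ell$ when $k$ is an inner side with loop $\ell$.
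\end{defn}

This is the quiver of \cite{FST}. By a theorem of Mills \cite{Mills}, it has a maximal green sequence unless $C$ is closed and $s=1$.

We shall see in Proposition~\ref{flavor} that each $\delta\in\Gamma_f$ is given by $\delta_e=\nu_p+\nu_{p'}$, where $p,p'$ are the ends of $e$ and $\nu$ is a unique labelling of the marked points by elements of $\frac12\Z$. Choose a marked point $p_i$ on each circle with $m_i$ even, and specialize
\[
X_\delta=\prod_{\text{punctures }p}z_p^{2\nu_p}\prod_{m_i\text{ even}}y_i^{2\nu_{p_i}},\qquad |z_p|=|y_i|=1.
\]
For $j\in\frac12\N$, with $\nu$ running over $-j,-j+1,\dots,j$, put $\chi_j(z)=\sum_\nu z^{2\nu}$ and
\[
f_j^{(m)}(y)=\begin{cases}
\dfrac{(-1)^{mj}}{(q)_\infty}\sum_\nu q^{m(j^2+j-\nu^2)/2}y^{2\nu},& m\text{ even},\\[2mm]
(-1)^jq^{mj(j+1)/2},& m\text{ odd},\ j\in\N,\\
0,& m\text{ odd},\ j\notin\N .
\end{cases}
\]
Our main theorem evaluates \eqref{IR}.

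\begin{thm}\label{main}
Suppose that $C$ is not a closed surface with one puncture, and take any triangulation and any maximal green sequence. Then $S_\gamma$ is a power series in $v$ of order at least $|\gamma|/(3n)$, and
\begin{equation}\label{UV}
\mathcal I=\sum_{j\in\frac12\N}\left(\frac{(-v)^{2j}(q)_\infty}{1-q^{2j+1}}\right)^{N}
\prod_{\text{punctures }p}\frac{\chi_j(z_p)}{(q,qz_p^2,qz_p^{-2};q)_\infty}\prod_{i=1}^hf_j^{(m_i)}(y_i).
\end{equation}
The identity holds for formal power series in $v$, and with absolute convergence for $0<q<1$.
\end{thm}

The right side of \eqref{UV} is the known expression for the Schur index, up to the conventional signs of $v$ and the $y_i$. It is due to Gadde, Rastelli, Razamat and Yan \cite{GRRY} for closed surfaces. The boundary factors are due to Buican and Nishinaka \cite{BN} and Song \cite{Song}. Thus Theorem~\ref{main} proves both conjectures for these surfaces.

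The formula was tested in \cite{CS} on $SU(2)$ gauge theory with at most three flavors and on Argyres--Douglas theories. Four flavors, which correspond to the sphere with four punctures, were tested in \cite{CGS} by truncating $S$. Cecotti, Song, Vafa and Yan \cite{CSVY} proved it for discs with an odd number of marked points and gave physical arguments for Lagrangian theories. Chern, Tran and Wakhare \cite{CTW} proved a refined identity for once-punctured discs with odd $m$. We have found no proof in the literature for a closed surface or for a surface of positive genus.

The link between $S$ and $\Theta$ is a closed formula. For a puncture $p$, let $\kappa_p\in\Gamma_f$ be the vector whose $e$-th coordinate is the number of ends of $e$ at $p$. Define
\begin{align*}
D_T&=\sum_{\gamma\in\N^T}\prod_{\text{arcs }e}\frac{(-v)^{\gamma_e}}{(q)_{\gamma_e}}\prod_{\text{triangles }(a,b,c)}\Theta(\gamma_a,\gamma_b,\gamma_c)\,X_\gamma,\\
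Z_T&=D_T\prod_{\text{punctures }p}\frac1{(qX_{\kappa_p};q)_\infty}.
\end{align*}

\begin{thm}\label{closed}
For every maximal green sequence of $\B_T$ we have $S=Z_T$.
\end{thm}

The classical limit of the action of $S$ was computed by Gaiotto, Moore and Neitzke \cite{GMN}, and Longhi \cite{Longhi} derived linear equations for $S$ from spectral networks. A factorization over triangles is suggested by the Thom--Sebastiani property of Donaldson--Thomas invariants \cite{KS}. Our proof uses none of these.

\begin{rem}
For a closed surface with one puncture, we prove \eqref{UV} with $Z_T$ in place of $S$. We do not prove that $Z_T$ is the Donaldson--Thomas series in that case, so the conjecture itself is not settled there.
\end{rem}

Each triangulation thus yields a multiple-sum identity. The smallest one on the torus is
\[
\sum_{a,b,c=0}^\infty\frac{q^{a+b+c}\,\Theta(a,b,c)^4}{(q)_a^2(q)_b^2(q)_c^2}=\frac1{(q)_\infty^2}\sum_{j=0}^\infty\frac{q^j}{1-q^{2j+1}}=1+4q+11q^2+\cdots.
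\]

Section~2 contains the expansion theorem, which is the $q$-analogue of Proposition~\ref{toy} that we need. Two generating functions for $\Theta$ are derived in Section~3. Theorems~\ref{closed} and~\ref{main} are proved in Sections~4 and~5. In Section~6 we identify $\mathcal I$ with the matrix integral of gauge theory.

\section{An expansion theorem in the little $q$-Jacobi polynomials}

For $d\in\Z$ let $\Lambda_d=\{(a,a')\in\N^2: a'-a=d\}$. Its \emph{first point} is the one with $\min(a,a')=0$. For real functions on $\Lambda_d$ put
\[
\langle f|g\rangle=\sum_{\Lambda_d}\omega fg,\qquad \omega(a,a')=\frac{v^{a+a'}}{(q)_a(q)_{a'}} .
\]
Define
\[
\sL f(a)=(v^{-a}-v^a)f(a-1),\qquad \sR f(a)=v^{-a}f(a+1),
\]
and let $\sL',\sR'$ be the same operators in $a'$. Equation \eqref{star} then reads
\begin{equation}\label{star2}
(\sR_a+\sL_b)\Theta=v^{c-a-b}\Theta .
\end{equation}
For $\nu\in\frac12\Z$ put
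\[
A_\nu=v^{-\nu-1/2}\sL-v^{\nu+1/2}\sR',\qquad B_\nu=v^{-\nu-1/2}\sR-v^{\nu+1/2}\sL'.
\]
The operator $A_\nu$ takes functions on $\Lambda_{d+1}$ to functions on $\Lambda_d$, and $B_\nu$ goes the other way. On $\Lambda_d$ we have $\omega=O(q^a)$, while the coefficients of these operators are $O(v^{-a})$. A shift of the index in absolutely convergent sums therefore gives
\begin{equation}\label{adj}
\langle A_\nu f|g\rangle=\langle f|B_\nu g\rangle\qquad\text{for bounded }f,g.
\end{equation}

Let $\nu,\nu'\in\frac12\Z$ with $d=\nu+\nu'\in\Z$. Call $j$ \emph{admissible} if $j-|\nu|$ and $j-|\nu'|$ lie in $\N$.

\begin{prop}\label{basis}
There are bounded functions $\psi^j_{\nu\nu'}=\psi^j_{\nu'\nu}$ on $\Lambda_d$, zero unless $j$ is admissible, with the following properties.

{\rm(i)} Those with admissible $j$ form a complete orthonormal system.

{\rm(ii)} For $\nu=-j-1,-j,\dots,j$, put $\rho_\nu=\{q^{-j}(1-q^{j-\nu})(1-q^{j+\nu+1})\}^{1/2}$. Then
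\[
B_\nu\psi^j_{\nu\nu'}=\rho_\nu\psi^j_{\nu+1,\nu'},\qquad A_\nu\psi^j_{\nu+1,\nu'}=\rho_\nu\psi^j_{\nu\nu'}.
\]

{\rm(iii)} For $\nu=-j,\dots,j$ we have
\begin{gather*}
\psi^j_{\nu,-\nu}(0,0)=v^{j^2-\nu^2}\sqrt{1-q^{2j+1}},\\
\psi^j_{jj}(a,a+2j)=(-1)^{2j}v^{-j}\sqrt{1-q^{2j+1}}\,(q)_{a+2j}.
\end{gather*}
\end{prop}
\begin{proof}
Put $\lambda_j=q^{-j}+q^{j+1}$, and on $\Lambda_d$ put
\[
\Omega_{\nu\nu'}=q^{-a}(q^{-\nu}+q^{-\nu'})-\sL\sL'-\sR\sR'.
\]
Since $\sL\sR=v(q^{-a}-1)$ and $\sR\sL=v(q^{-a-1}-1)$, we find
\begin{equation}\label{factor}
A_\nu B_\nu=\Omega_{\nu\nu'}-\lambda_\nu\ \text{ on }\Lambda_d,\qquad B_\nu A_\nu=\Omega_{\nu+1,\nu'}-\lambda_\nu\ \text{ on }\Lambda_{d+1}.
\end{equation}
The equation $\Omega_{\nu\nu'}f=\lambda f$ is a three-term recurrence, and a solution is determined by its value at the first point.

Let $\sigma=|\nu-\nu'|$ and $j_0=(|d|+\sigma)/2=\max(|\nu|,|\nu'|)$. For $d\ge0$ the functions $g_i=(q)_{a'}v^{\sigma a}q^{ia}$ satisfy
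\[
\Omega_{\nu\nu'}g_i=\lambda_{j_0+i}\,g_i-q^{-j_0-i}(1-q^i)(1-q^{\sigma+i})g_{i-1}.
\]
Hence the eigenvalue $\lambda_{j_0+k}$ has the bounded eigenfunction
\[
(q)_{a'}v^{\sigma a}\,{}_2\phi_1\!\left({q^{-k},q^{k+d+\sigma+1}\atop q^{\sigma+1}};q,q^{a+1}\right).
\]
The last factor is the little $q$-Jacobi polynomial $p_k(q^a;q^\sigma,q^d;q)$, and $\omega g_0^2$ is a multiple of its weight function \cite[\S7.3]{GR}. So these eigenfunctions are orthogonal. They are complete because polynomials are dense for a finite measure with bounded support. The case $d<0$ follows from the symmetry $(a,a',\nu,\nu')\mapsto(a',a,-\nu,-\nu')$.

Let $\psi^j_{\nu\nu'}$ be the eigenfunction for $\lambda_j$ that has norm $1$ and whose value at the first point has the sign $(-1)^{\max(d,0)}$. This gives (i).

For (ii) we may assume $j-|\nu'|\in\N$. Note that $\rho_\nu^2=\lambda_j-\lambda_\nu$. Suppose first that $-j\le\nu<j$. By \eqref{factor}, the operators $A_\nu$ and $B_\nu$ intertwine $\Omega_{\nu\nu'}$ and $\Omega_{\nu+1,\nu'}$. So (ii) holds with some pair of constants whose product is $\rho_\nu^2$, and they are equal by \eqref{adj}. They are positive because
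\begin{align*}
(A_\nu f)(0,d)&=-v^{\nu+1/2-d}f(0,d+1)&&(d\ge0),\\
(B_\nu f)(-d-1,0)&=v^{d-\nu+1/2}f(-d,0)&&(d<0).
\end{align*}
The same formulas start a recursion which shows that $A_\nu$ is injective for $d\ge0$ and $B_\nu$ is injective for $d<0$. If $\nu=j$, then $d\ge0$ and $A_\nu B_\nu\psi^j_{\nu\nu'}=0$, so $B_\nu\psi^j_{\nu\nu'}=0$. If $\nu=-j-1$, then $d<0$, and in the same way $A_\nu\psi^j_{\nu+1,\nu'}=0$.

For (iii), the functions $\psi^j_{j,-j}$ and $\psi^j_{jj}$ are multiples of the corresponding $g_0$. The values of $\langle g_0|g_0\rangle$ are $1/(1-q^{2j+1})$ and $q^j/(1-q^{2j+1})$, by the geometric series and the $q$-binomial theorem. This gives the second formula, and the first for $\nu=j$. For $-j\le\nu<j$, apply $A_\nu$ and $A_{-\nu-1}$ to $\psi^j_{\nu+1,-\nu}$ and evaluate at $(0,0)$. Since $\rho_{-\nu-1}=\rho_\nu\ne0$, we get
\[
\psi^j_{\nu+1,-\nu-1}(0,0)=v^{-2\nu-1}\psi^j_{\nu,-\nu}(0,0),
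\]
and the first formula follows.
\end{proof}

Write a point of $\N^6$ as $(\mathbf a_1,\mathbf a_2,\mathbf a_3)$, where $\mathbf a_i=(a_i,a_i')$ and $d_i=a_i'-a_i$. Its \emph{labels} $\nu_1,\nu_2,\nu_3\in\frac12\Z$ are defined by
\[
d_1=\nu_2+\nu_3,\qquad d_2=\nu_1+\nu_3,\qquad d_3=\nu_1+\nu_2 .
\]
Consider the six $q$-partial difference equations
\begin{equation}\label{system}
\bigl(A^{(i)}_\nu+B^{(k)}_\nu\bigr)F=0,\qquad \{i,k,l\}=\{1,2,3\}.
\end{equation}
Here the superscript names the pair acted on, and $2\nu+1=d_i+d_k-d_l$ at the point where the equation is read. Each equation involves four values of $F$. The two coming from $A^{(i)}_\nu$ are at points with $\nu_l=\nu+1$, and the two coming from $B^{(k)}_\nu$ are at points with $\nu_l=\nu$. The other two labels are the same at all four points. Put
\[
\Psi^j=(-1)^{3j-\nu_1-\nu_2-\nu_3}\,\psi^j_{\nu_2\nu_3}(\mathbf a_1)\,\psi^j_{\nu_1\nu_3}(\mathbf a_2)\,\psi^j_{\nu_1\nu_2}(\mathbf a_3).
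\]

\begin{thm}\label{expansion}
Let $F$ be a real function on $\N^6$ which, for fixed $\mathbf a_2$ and $\mathbf a_3$, is bounded in $\mathbf a_1$ on each $\Lambda_d$. Then $F$ satisfies \eqref{system} if and only if it is a pointwise convergent series $\sum_{j\in\frac12\N}w_j\Psi^j$ with constant coefficients. The $j$-th term may be taken to be the projection of $F$ on $\psi^j_{\nu_2\nu_3}$ in the variable $\mathbf a_1$.
\end{thm}
\begin{proof}
By Proposition~\ref{basis}(ii), the two terms of \eqref{system} applied to $\Psi^j$ differ only in sign. So each $\Psi^j$ is a solution, and so is any convergent series in them.

Conversely, let $F$ be a solution. Put $F^j=\langle F|\psi^j_{\nu_2\nu_3}\rangle\psi^j_{\nu_2\nu_3}$, with the inner product taken in $\mathbf a_1$. By \eqref{adj} and Proposition~\ref{basis}(ii), this projection commutes with $A^{(1)}_\nu$ and $B^{(1)}_\nu$ as they occur in \eqref{system}. It plainly commutes with the operators in the other pairs. Hence $F^j$ is a solution.

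The four equations with $l\ne1$ involve only points with a common value of $\nu_1$. At a point where one of $a_2,a_2',a_3,a_3'$ is positive, one of these equations expresses $F^j$ through values with a smaller sum $a_2+a_2'+a_3+a_3'$. So, for fixed $\nu_1$, the function $F^j$ is determined by its boundary values at $\mathbf a_2=\mathbf a_3=(0,0)$.

On this boundary $\nu_2=\nu_3=-\nu_1$, and $F^j$ is a multiple of $\psi^j_{-\nu_1,-\nu_1}$. By Proposition~\ref{basis}(iii), $\Psi^j$ is a nonzero multiple of the same function. Therefore $F^j=w_{j,\nu_1}\Psi^j$ everywhere. An equation with $l=1$ now gives $w_{j,\nu+1}=w_{j,\nu}$ for $-j\le\nu<j$, so we may write $F^j=w_j\Psi^j$.

Finally, $F$ is square summable in $\mathbf a_1$. By completeness $\sum_jF^j$ converges to $F$ in norm, and hence pointwise.
\end{proof}

For $a_i=a_i'$ the next formula is Koornwinder's product formula for the little $q$-Legendre polynomials \cite{K91}. The $\psi^j_{\nu\nu'}$ are essentially the matrix elements of $SU_q(2)$ \cite{K89}, and the general case reflects their comultiplication. We derive it from Theorem~\ref{expansion}.

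\begin{thm}\label{product}
On $\N^6$ we have
\[
\Theta(a_1,a_2,a_3)\,\Theta(a_1',a_2',a_3')=\sum_{j\in\frac12\N}w_j\Psi^j,\qquad w_j=\frac{v^j}{(q)_\infty\sqrt{1-q^{2j+1}}}.
\]
\end{thm}
\begin{proof}
Let $F$ be the left side. It has the required boundedness by Proposition~\ref{pde}. By \eqref{star2} and the symmetry of $\Theta$,
\[
\bigl(A^{(i)}_\nu+B^{(k)}_\nu\bigr)F=\bigl(v^{-\nu-1/2+a_l-a_i-a_k}-v^{\nu+1/2+a_l'-a_i'-a_k'}\bigr)F .
\]
This vanishes because $2\nu+1=d_i+d_k-d_l$. So Theorem~\ref{expansion} applies.

Take $\mathbf a_2=\mathbf a_3=(0,0)$ and $d_1=2j$. There $F=1$ and $\Psi^j=(-1)^{2j}(1-q^{2j+1})\psi^j_{jj}$. Since $\sum_aq^a/(q)_a=1/(q)_\infty$, we have
\[
\langle1|\psi^j_{jj}\rangle=(-1)^{2j}v^j\sqrt{1-q^{2j+1}}\big/(q)_\infty,
\]
which gives $w_j$.
\end{proof}

\begin{cor}\label{bound}
We have $|\Theta(a,b,c)|\le(q)_\infty^{-1/2}v^{-(a+b+c)/3}$.
\end{cor}
\begin{proof}
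With all labels zero, the projection on $\psi^0_{00}=\sqrt{1-q}\,(q)_a$ gives
\[
\sum_{a=0}^\infty\frac{q^a}{(q)_a}\Theta(a,b,c)^2=\frac{(q)_b(q)_c}{(q)_\infty}.
\]
So $\Theta^2\le q^{-a}/(q)_\infty$. By symmetry we may take $a$ to be the smallest argument.
\end{proof}

\section{Generating functions for the triangle function}

The first generating function belongs to a self-folded triangle. It involves the Rogers--Szeg\H o polynomials $H_c(z)=\sum_k{c\brack k}z^k$.

\begin{prop}\label{fold}
For $c\in\N$,
\[
\sum_{a=0}^\infty\frac{(-vz)^a}{(q)_a}\Theta(a,a,c)=(qz;q)_\infty H_c(z).
\]
\end{prop}
\begin{proof}
Insert Definition~\ref{thetadef} and put $a=i+k$. Since $\binom{a+1}2+\binom k2-ak=\binom{i+1}2$, the left side becomes
\[
\sum_k{c\brack k}z^k\sum_{i=0}^\infty\frac{(-1)^iq^{\binom{i+1}2}z^i}{(q)_i}.
\]
The inner sum is $(qz;q)_\infty$, by Euler's formula.
\end{proof}

The second belongs to a quadrilateral. For $a,b,c,d\in\N$, put $\mu=a+c-b-d$ and
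\begin{align*}
G_{abcd}(u)&=\sum_{e=0}^\infty\frac{(-vu)^e}{(q)_e}\Theta(a,b,e)\Theta(c,d,e),\\
P_{abcd}(u)&=(-v^{\mu+1}u;q)_\infty\,G_{abcd}(u).
\end{align*}

\begin{thm}\label{flip}
The series $P_{abcd}(u)$ is a polynomial, and
\[
P_{abcd}(u)=u^{b+d}P_{cbad}(1/u).
\]
\end{thm}
\begin{proof}
Denote the right side by $\tilde P_{abcd}(u)$. We show that both sides satisfy the equation
\begin{equation}\label{rec}
P_{a+1,b,c,d}(u)=v^bP_{abcd}(u/v)-v^{a-d}(1-q^d)\,u\,P_{a,b,c,d-1}(u).
\end{equation}
Two permutations of \eqref{star} are
\begin{align*}
\Theta(a+1,b,e)&=v^{b-e}\Theta(a,b,e)-v^{a-e}(1-q^e)\Theta(a,b,e-1),\\
\Theta(c,d,e+1)&=v^{c-d}\Theta(c,d,e)-v^{e-d}(1-q^d)\Theta(c,d-1,e).
\end{align*}
Use the first in $G_{a+1,b,c,d}$, shift $e$ in the second of the resulting sums, and then use the second. This gives
\[
G_{a+1,b,c,d}(u)=v^b(1+v^\mu u)\,G_{abcd}(u/v)-v^{a-d}(1-q^d)\,u\,G_{a,b,c,d-1}(u).
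\]
Multiplying by $(-v^{\mu+2}u;q)_\infty$ yields \eqref{rec}.

On the other hand, applying \eqref{star} to $\Theta(a+1,d,e)$ gives
\[
P_{c,b,a+1,d}(u)=v^{-d}P_{cbad}(vu)-v^{a-d}(1-q^d)P_{c,b,a,d-1}(u).
\]
Replacing $u$ by $1/u$ and multiplying by $u^{b+d}$, we obtain \eqref{rec} for $\tilde P$.

Both $P$ and $\tilde P$ are unchanged by $(a,b,c,d)\mapsto(c,d,a,b)$. By induction on $a+c$ it therefore suffices to compare them on the boundary $a=c=0$. There $G_{0b0d}(u)=1/(-v^{1+b+d}u;q)_\infty$, so
\[
P_{0b0d}(u)=\prod_{k=0}^{b+d-1}\bigl(1+v^{2k+1-b-d}u\bigr).
\]
This polynomial is self-reciprocal of degree $b+d$.
\end{proof}

\section{The proof of Theorem~\ref{closed}}

Fix the lattice $\Gamma$. A \emph{chart} is a triangulation $T$ of $C$ together with an identification of $\Gamma$ with $\Z^T$ that preserves the skew form. A chart gives a basis $\B$ of $\Gamma$ and a series $Z$, namely $\B_T$ and $Z_T$.

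\begin{prop}\label{mut}
For every chart, $Z$ is supported in $\B^+$ and has constant term $1$. For every $\alpha\in\B$ there is a chart whose basis is the mutation of $\B$ at $\alpha$ and whose series $Z'$ satisfies
\begin{equation}\label{wall}
E(X_\alpha)^{-1}Z=Z'E(X_{-\alpha})^{-1}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Self-folded triangles.} Let $k$ be an inner side, with loop $\ell$ and enclosed puncture $p$. Then $\eps_k=\kappa_p$ lies in $\Gamma_f$. Put $z=X_{\kappa_p}$. By Proposition~\ref{fold}, the sum over $\gamma_k$ in $D_T$, divided by $(qz;q)_\infty$, equals $H_{\gamma_\ell}(z)$. This polynomial is self-reciprocal of degree $\gamma_\ell$. For the other punctures, the coordinates of $\kappa_{p'}$ at $(\ell,k)$ are $(2,1)$ or $(0,0)$.

It follows that $Z$ is supported on the vectors $\gamma\in\N^T$ with $\gamma_k\le\gamma_\ell$ for all self-folded triangles. These vectors form $\B^+$. It also follows that $Z$ is invariant under the linear map $\gamma_k\mapsto\gamma_\ell-\gamma_k$. This map preserves the skew form, exchanges $\beta_k$ with $\beta_\ell$, and fixes the rest of $\B$. Composing the chart with it changes neither the set $\B$ nor $Z$. So we may assume that $\alpha=\eps_e$, where $e$ is not an inner side.

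\emph{The new chart.} The arc $e$ separates two distinct triangles $(a,b,e)$ and $(c,d,e)$. Some of $a,b,c,d$ may coincide or lie on the boundary. Flipping $e$ gives a triangulation $T'$ with a new arc $f$ and triangles $(b,c,f)$ and $(d,a,f)$. Keep the other coordinates and put
\[
\gamma_f=\gamma_b+\gamma_d-\gamma_e .
\]
This defines a chart, because for $f=b+d-e$ we have
\[
a\wedge b+c\wedge d+(b+d-a-c)\wedge e=b\wedge c+d\wedge a+(a+c-b-d)\wedge f .
\]
The vectors $\kappa_p$ are the same in both charts. Indeed, the ends of $b$ and $d$ are the four corners of the quadrilateral, and so are the ends of $e$ and $f$.

\emph{The new basis.} For an arc $k\ne e$, let $n_+$ and $n_-$ count its occurrences among $b,d$ and among $a,c$. Then
\[
\eps'_f=-\alpha,\qquad \eps'_k=\eps_k+n_+\alpha,\qquad\langle\eps_k,\alpha\rangle=n_+-n_- .
\]
If $n_+n_-=0$, then $\eps_k'$ is the mutation of $\eps_k$. It follows that $\beta_k'$ is the mutation of $\beta_k$. When $k$ is an inner side outside the quadrilateral, we use here that $\eps_k\in\Gamma_f$ and that its loop has $n_+n_-=0$.

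If $n_+=n_-=1$, then $k$ is an inner side either in $T$, with loop $e$, or in $T'$, with loop $f$. In the first case $\beta_k=\eps_k+\alpha=\beta'_k$, and in the second $\beta_k'=\eps_k'+\eps_f'=\beta_k$. In both cases $\langle\beta_k,\alpha\rangle=0$. So the new basis is the mutation of $\B$ at $\alpha$.

\emph{The new series.} Fix all coordinates except $\gamma_e$, and write $a,b,c,d$ for $\gamma_a,\gamma_b,\gamma_c,\gamma_d$. Represent $X_\gamma$ by $u^{\gamma_e}$. Since $\langle\alpha,\gamma\rangle=\mu$, left multiplication by $X_\alpha$ becomes multiplication by $v^\mu u$. Right multiplication by $X_{-\alpha}$ becomes multiplication by $v^\mu/u$.

Apart from a common factor from the other arcs and triangles, the corresponding parts of $E(X_\alpha)^{-1}D_T$ and $D_{T'}E(X_{-\alpha})^{-1}$ are therefore $P_{abcd}(u)$ and $u^{b+d}P_{cbad}(1/u)$. They agree by Theorem~\ref{flip}. The vectors $\kappa_p$ have nonnegative coordinates in both charts, so we may multiply by the puncture factors. This gives \eqref{wall}.
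\end{proof}

We also need the rotation lemma of Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT}, which in our notation reads as follows.

\begin{prop}\label{rot}
If $\alpha_1,\dots,\alpha_L$ is a maximal green sequence for $\B$, then $\alpha_2,\dots,\alpha_L,-\alpha_1$ is a maximal green sequence for the mutation of $\B$ at $\alpha_1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{closed}]
Follow the sequence with Proposition~\ref{mut}. Let $\B_k$ and $Z_k$ be the basis and the series after $k$ steps. By Proposition~\ref{rot}, applied $k$ times, $\B_k^+$ contains $-\alpha_1,\dots,-\alpha_k$. We claim that
\begin{equation}\label{ind}
E(X_{\alpha_k})^{-1}\cdots E(X_{\alpha_1})^{-1}Z_0=Z_k\,E(X_{-\alpha_k})^{-1}\cdots E(X_{-\alpha_1})^{-1},
\end{equation}
where the left side is computed in $\B_0^+$ and the right side in $\B_k^+$.

Suppose that \eqref{ind} holds for $k$. Both cones contain $\alpha_{k+1}$, so we may multiply on the left by $E(X_{\alpha_{k+1}})^{-1}$. By \eqref{wall}, the series $E(X_{\alpha_{k+1}})^{-1}Z_k$ is supported in $\B_k^+\cap\B_{k+1}^+$. So are the remaining factors on the right. Their product may thus be computed in $\B_{k+1}^+$, and \eqref{wall} gives \eqref{ind} for $k+1$.

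For $k=L$, the series \eqref{ind} is supported in $\B_0^+\cap(-\B_0^+)=\{0\}$. Its constant term is $1$, so $S^{-1}Z_0=1$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

In this section $T$ is any ideal triangulation with at least one arc. No surface is excluded.

\begin{prop}\label{flavor}
Consider the labellings $\nu$ of the marked points by elements of $\frac12\Z$, all congruent modulo $\Z$, such that the labels at the two ends of each boundary segment add up to zero. The rule $\delta_e=\nu_p+\nu_{p'}$ is a bijection from these labellings onto $\Gamma_f$.
\end{prop}
\begin{proof}
Given $\delta\in\Gamma$, attach the number $\frac12(\delta_a+\delta_b-\delta_c)$ to the corner between the sides $a$ and $b$ of each triangle $(a,b,c)$. The numbers at the two ends of a side $e$ add up to $\delta_e$. At either end of an arc $e$, the numbers on its two sides differ by $\pm\frac12\langle\eps_e,\delta\rangle$. So $\delta\in\Gamma_f$ exactly when the number at a corner depends only on its marked point. These numbers form the required labelling. Conversely, a labelling $\nu$ defines a vector $\delta$ whose corner numbers are the $\nu_p$.
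\end{proof}

In particular, the labels vanish on every circle with $m_i$ odd. If $h_0$ circles have $m_i$ even, then $2r=n-s-h_0$. The vector $\kappa_p$ has label $1$ at $p$ and $0$ elsewhere, so $X_{\kappa_p}=z_p^2$.

Let $D_\gamma$ and $Z_\gamma$ be the coefficients of $D_T$ and $Z_T$. Each arc occurs twice as a side, so Corollary~\ref{bound} gives
\[
|D_\gamma|\le(q)_\infty^{-n-t/2}v^{|\gamma|/3}.
\]
Expand each puncture factor as $\sum_kq^kX_{k\kappa_p}/(q)_k$. Since $1\le|\kappa_p|\le2n$, we obtain
\begin{equation}\label{est}
|Z_\gamma|\le(q)_\infty^{-n-s-t/2}\,(|\gamma|+1)^s\,v^{|\gamma|/(3n)}.
\end{equation}

\begin{prop}\label{glue}
Let $\delta\in\Gamma_f$ have labels $\nu_p$. Then
\[
\sum_\gamma D_{\gamma+\delta}D_\gamma=\frac1{(q)_\infty^t}\sum_j\left(\frac{(-v)^{2j}}{1-q^{2j+1}}\right)^N\prod_{i=1}^h(-1)^{m_ij}q^{m_i(j^2+j-\nu_{(i)}^2)/2}.
\]
Here $\pm\nu_{(i)}$ are the labels on the $i$-th circle, and $j$ runs over the numbers with $j-|\nu_p|\in\N$ for all marked points $p$.
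\end{prop}
\begin{proof}
Attach to each arc $e$ the pair $(\gamma_e,\gamma_e+\delta_e)\in\Lambda_{\delta_e}$, and to each boundary segment the pair $(0,0)$. The summand is $(-1)^{|\delta|}$ times one factor $\omega$ for each arc and one factor $\Theta\Theta$ for each triangle. The labels of a triangle, in the sense of Section~2, are the $\nu_p$ at its corners.

Expand each $\Theta\Theta$ by Theorem~\ref{product}. We have $|\psi^j_{\nu,-\nu}(0,0)|\le1$, and the Cauchy--Schwarz inequality applies on each arc. So the multiple series is absolutely convergent, with sum of absolute values at most $(\sum_jw_j)^t$.

We may therefore sum over the arcs first. On an arc with ends $p,p'$ this gives $\langle\psi^j_{\nu_p\nu_{p'}}|\psi^{j'}_{\nu_p\nu_{p'}}\rangle$, where $j$ and $j'$ are the indices on its two sides. Since $C$ is connected, all triangles must carry the same $j$, and it must be admissible on every side. By Proposition~\ref{basis}(iii), what remains is
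\[
\pm\,w_j^{\,t}\,(1-q^{2j+1})^{m/2}\prod_{i=1}^hv^{m_i(j^2-\nu_{(i)}^2)}.
\]
As $t=2N+m$, this is the stated term up to sign.

The exponents of $-1$ in the $\Psi^j$ add up to $3jt-|\delta|=j(2n+m)-|\delta|$. So the total sign is $(-1)^{2jn+jm}$. Each $jm_i$ is an integer, because $j\in\N$ whenever some $m_i$ is odd. Since $n=3N+m$, the sign is $(-1)^{2jN}\prod_i(-1)^{m_ij}$.
\end{proof}

The identity displayed at the end of the introduction is the case $g=s=1$, $h=0$, $\delta=0$.

\begin{thm}\label{general}
For every triangulation, $(q)_\infty^{2r}\Tr(Z_T\bar Z_T)$ equals the right side of \eqref{UV}. The identity holds with absolute convergence for $0<q<1$, and for formal power series in $v$.
\end{thm}
\begin{proof}
By the estimates above, all sums converge absolutely. The puncture factors are central, so they come out of the trace as $\prod_p1/(qz_p^2,qz_p^{-2};q)_\infty$.

Multiply the formula of Proposition~\ref{glue} by $X_\delta$ and sum over $\delta$. For fixed $j$, the label of each puncture and of each chosen point $p_i$ runs independently over $-j,\dots,j$. This produces the factors $\chi_j(z_p)$ and the sums in $f_j^{(m_i)}$. The power of $(q)_\infty$ is $2r-t=N-s-h_0$, as in \eqref{UV}. This proves the identity for $0<q<1$.

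Now let $v\to0$. Each $Z_\gamma$ is a rational function of $v$, and by \eqref{est} its order is at least $|\gamma|/(3n)$. By \eqref{est} again, the terms $Z_{\gamma'}Z_\gamma$ with $|\gamma|+|\gamma'|>R$ contribute $O(v^{R/(3n)})$ in total. The $j$-th term of \eqref{UV} is $O((2j+1)^{s+h}v^{jt})$, uniformly in $j$. Hence both formal series are asymptotic expansions of the same function, and they are equal.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{closed}, the estimate \eqref{est} and Theorem~\ref{general}.

\section{Some applications of Theorem~\ref{general}}

We write $(ux^{\pm}y^{\pm}z^{\pm};q)_\infty$ for the product over all eight choices of signs. The following expansion is due to Gadde, Rastelli, Razamat and Yan \cite{GRRY}. We recover it from the sphere with three punctures.

\begin{prop}\label{pants}
For $|z_1|=|z_2|=|z_3|=1$,
\[
\frac1{(-vz_1^{\pm}z_2^{\pm}z_3^{\pm};q)_\infty}=\sum_{j\in\frac12\N}\frac{(-v)^{2j}(q)_\infty}{1-q^{2j+1}}\prod_{p=1}^3\frac{\chi_j(z_p)}{(q,qz_p^2,qz_p^{-2};q)_\infty}.
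\]
\end{prop}
\begin{proof}
Triangulate the sphere by two self-folded triangles with a common loop $\ell$, based at the third puncture. The skew form vanishes, and $X_{\eps_\ell}=z_3/(z_1z_2)$. Put $u=-vz_3/(z_1z_2)$. By Proposition~\ref{fold},
\[
Z_T=\frac1{(qz_3^2;q)_\infty}\sum_{c=0}^\infty H_c(z_1^2)H_c(z_2^2)\frac{u^c}{(q)_c}.
\]
By the $q$-Mehler formula (see \cite[\S3]{Liu}), the sum is
\[
\frac{(u^2z_1^2z_2^2;q)_\infty}{(u,uz_1^2,uz_2^2,uz_1^2z_2^2;q)_\infty}.
\]
Its numerator is $(qz_3^2;q)_\infty$. So $Z_T\bar Z_T$ is the left side of the proposition, and Theorem~\ref{general} applies with $N=1$ and $r=0$.
\end{proof}

For a closed surface, the Schur index is defined in \cite{CS,CGS} by the matrix integral of the corresponding $SU(2)$ gauge theory. We can now prove the conjecture in that form.

\begin{thm}
Let $C$ be closed, with $s\ge2$ and $2g-2+s\ge2$, and let $S$ come from any maximal green sequence of any triangulation of $C$. Cut $C$ into pairs of pants. Attach a variable $x_c$ to each cutting curve $c$ and the variable $z_p$ to each puncture $p$. Then
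\begin{multline*}
(q)_\infty^{6g-6+2s}\Tr(S\bar S)\\
=\int\prod_{\text{pants}}\frac1{(-vx^{\pm}y^{\pm}z^{\pm};q)_\infty}\prod_c(q,q,x_c^2,x_c^{-2},qx_c^2,qx_c^{-2};q)_\infty\frac{dx_c}{4\pi ix_c},
\end{multline*}
where $x,y,z$ are the three variables of a pair of pants and each $x_c$ runs over the unit circle.
\end{thm}
\begin{proof}
Expand each of the $N$ pants factors by Proposition~\ref{pants}. The series converge absolutely and uniformly on the torus. At each curve $c$, the two denominators $(q,qx_c^2,qx_c^{-2};q)_\infty$ cancel against the weight and leave
\[
(1-x_c^2)(1-x_c^{-2})\frac{dx_c}{4\pi ix_c}.
\]
The $\chi_j$ are orthonormal for this measure, so all indices $j$ agree. The integral is therefore the right side of \eqref{UV} with $h=0$, and the result follows from Theorem~\ref{main}.
\end{proof}

\end{document}
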